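\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\K{{\mathbb K}}
\def\m{{\mathfrak m}}
\def\HH{{\cal H}}
\def\cy{^{\circlearrowleft}}
\def\leq{\leqslant}
\def\geq{\geqslant}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}

\title{Growth of completed potential algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that over an algebraically closed field of characteristic zero every completed potential algebra is finite dimensional or has linear, cubic or exponential growth, and we determine the potentials with cubic growth.

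In the range covered by the growth theorem of Iyudu and Shkarin, we only need the characteristic to differ from $2$ and $3$. There the growth is cubic exactly when the lowest component of the potential is an exact potential of degree $3$ on three generators or of degree $4$ on two generators. Otherwise it is exponential.
\end{abstract}

\section{Introduction}

The ground field $\K$ is algebraically closed and its characteristic is neither $2$ nor $3$. A {\it potential} is a series $F=F_2+F_3+\dots\in\K\langle\!\langle x_1,\dots,x_n\rangle\!\rangle$ invariant under cyclic shifts of monomials. Let $\delta_i$ delete the first letter of a monomial if this letter is $x_i$ and kill all other monomials. The series $r_i=\delta_iF$ satisfy
\begin{equation}\label{syz}
\textstyle\sum_i[x_i,r_i]=0.
\end{equation}
The {\it completed potential algebra} $\widehat A_F$ is the quotient by the closed ideal generated by the $r_i$. Its {\it growth} is that of the sequence $\dim\widehat A_F/\m^j$, where $\m$ is the maximal ideal. The growth is {\it linear} or {\it cubic} if this sequence lies between two positive multiples of $j$ or of $j^3$ respectively. For a polynomial $F$ we also have $A_F=\K\langle x_1,\dots,x_n\rangle/(r_1,\dots,r_n)$, which grows at least as fast as $\widehat A_F$.

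We write $u\cy$ for the sum of the $j$ cyclic shifts of a monomial $u$ of degree $j$. In characteristic zero, $F=f\cy$ for a series $f$ in cyclic words, the $r_i$ are the cyclic derivatives $\partial_{x_i}f$, and formal changes of variables in $f$ preserve the algebra. In this case we call $f$ a potential too.

Suppose that $F$ starts in degree at least $k\geq3$, that $n\geq2$ and that $(n,k)\neq(2,3)$. Iyudu and Shkarin \cite[Theorem~1.12]{IS}, answering a question from \cite{ISm}, proved that the growth is at least cubic if $(n,k)$ is $(3,3)$ or $(2,4)$, and exponential otherwise. See \cite{IS2} and \cite[Appendix~A]{BW} for formal series. In the two critical cases they also classified the homogeneous potentials. The {\it exact} ones among these are those for which $A_F$ has the Hilbert series $(1-nt+nt^{k-1}-t^k)^{-1}$. They are labelled (P1--P8) and (P19--P22) in \cite{IS}. Our first result settles the critical cases.

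\begin{theorem}\label{main1}
Let $n\geq2$, $k\geq3$, $(n,k)\neq(2,3)$ and let $F=F_k+F_{k+1}+\dots$ be a potential. If $(n,k)\in\{(3,3),(2,4)\}$ and $F_k$ is exact, then $\gr\widehat A_F\cong A_{F_k}$ and the growth is cubic. In all other cases $\widehat A_F$ has exponential growth.
\end{theorem}

In characteristic zero we remove all restrictions on $n$ and $k$.

\begin{theorem}\label{main2}
If ${\rm char}\,\K=0$, then every completed potential algebra is finite dimensional or has linear, cubic or exponential growth.
\end{theorem}

For $(n,k)=(2,3)$ the lowest component does not determine the growth. To state the answer, put $a=xy$, $b=xy^2$ and
\begin{align*}
f_{\rm I}&=\tfrac13x^3+\tfrac14y^4+\eta ab+\tfrac\beta2b^2+\tfrac\alpha3a^3+\gamma a^2b+\kappa ab^2+\tfrac\varepsilon3b^3+\tfrac\zeta4a^4+\dots,\\
f_{\rm II}&=\tfrac13x^3+\tfrac12xyxy+\nu y^5+\lambda xy^4+\tfrac\mu6y^6+\dots
\end{align*}
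In $f_{\rm I}$ the dots stand for any series in the other cyclic words of length $\geq4$ in $a,b$. In $f_{\rm II}$ they stand for any terms of weight $\geq7$, where $x$ and $y$ have weights $2$ and $1$. The symbol $O(j)$ denotes any terms of degree $\geq j$.

\begin{theorem}\label{main3}
Let ${\rm char}\,\K=0$. A formal change of variables brings each potential $f=f_3+f_4+\dots$ in $x,y$ with $f_3\neq0$ to a form from the following table, and the growth is as indicated.
\begin{center}\small\rm
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|l|}\hline
&Potential&Conditions&Growth\\ \hline
L1&$f_3+O(4)$&$f_3$ is not a cube&at most linear\\
L2&$\frac13x^3+\lambda y^4+\mu(x+y)^4+O(5)$&$\lambda\mu\neq0$&at most linear\\
L3&$f_{\rm I}$&$\eta\neq0$ or $\alpha\beta\neq0$&at most linear\\
L4&$f_{\rm II}$&$\nu\neq0$&at most linear\\ \hline
C1&$\frac13x^3+\lambda y^5+\mu(x+y)^5+O(6)$&$\lambda\mu\neq0$&cubic\\
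C2&$f_{\rm II}$&$\nu=0$, \ $(\lambda,\mu)\neq(0,0),(-1,2)$&cubic\\
C3&$f_{\rm I}$&$\eta=\beta=0\neq\alpha$, \ $(\gamma^2,\gamma^3)\neq(\alpha\kappa,\alpha^2\varepsilon)$&cubic\\
C4&$f_{\rm I}$&$\eta=\alpha=0$, \ $(\gamma,\beta\zeta)\neq(0,0)$&cubic\\ \hline
E1&$\frac13x^3+\lambda u+O(6)$&$u=y^5$ or $u=xyxy^2$&exponential\\
E2&$f_{\rm I}$&$\eta=\alpha=\beta=\gamma=0$&exponential\\
E3&$f_{\rm II}$&$\nu=\lambda=\mu=0$&exponential\\
E4&$f_{\rm II}$&$\nu=0$, \ $(\lambda,\mu)=(-1,2)$&exponential\\
E5&$f_{\rm I}$&$\eta=\beta=0\neq\alpha$, \ $(\gamma^2,\gamma^3)=(\alpha\kappa,\alpha^2\varepsilon)$&exponential\\
E6&$f_{\rm I}$&$\eta=\alpha=\gamma=\zeta=0\neq\beta$&exponential\\ \hline
\end{tabular}
\end{center}
\end{theorem}

For instance, $x^3+y^4+(xy)^3$ gives exponential growth, which becomes cubic when we add $(xy^2)^3$.

\begin{remark}
Brown and Wemyss call the degree of polynomial growth the $\mathfrak J$-dimension and ask for the potentials realizing each finite value \cite[Problem~1.1]{BW}. By Theorem~\ref{main2}, the only finite values are $0$, $1$ and $3$. The values $0$ and $1$ are understood thanks to \cite{BW,BW2,Bi}. The closest earlier result is due to Bi \cite{Bi}, who proved over $\mathbb C$ that the growth is either at most linear or at least cubic. The division into low order normal forms, the rows (L1--L4) and the bound $3$ for the $\mathfrak J$-dimension in the other rows belong to these papers; we include short proofs. What is new in Theorems~\ref{main1}--\ref{main3} is the separation of cubic from exponential growth and the absence of anything between them.
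\end{remark}

Section~2 contains auxiliary facts. In Section~3 we refine the Golod--Shafarevich--Vinberg argument \cite{Vi}. We then show that a critical potential without exponential growth yields asymptotically rigid modules over the algebra defined by the lowest parts of its relations. Theorem~\ref{main1} is proved in Section~4. Section~5 gives the upper estimates for Theorem~\ref{main3}, and Section~6 completes the proofs. Section~7 contains concluding remarks.

\section{General background}

\subsection{Weights and growth}

Let $A=\widehat A_F$ and give $x_i$ an integer weight $w_i\geq0$. Let $A^j$ be the image of the space of series all of whose monomials have weight $\geq j$. We allow at most one zero weight $w_i$, and then require that a power of $x_i$ lies in $A^1$. Thus $A^{Cj}\subseteq\m^j$ and $\m^{Cj}\subseteq A^j$ for some $C$, and the growth can be read off from any choice of weights. Put
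$$
\textstyle \ell_j=\dim A/A^j,\qquad g_j=\dim A^j/A^{j+1},\qquad H(t)=\sum_jg_jt^j,\qquad H_T(t)=\sum_{j<T}g_jt^j.
$$
The algebra $\gr A$ is a quotient of the {\it leading algebra} $B$, whose relations are the lowest weight parts of the $r_i$.

\begin{lemma}\label{basic}
{\rm(a)} If $A$ does not have exponential growth, then $H(t)<\infty$ for $0<t<1$.

{\rm(b)} Let the coefficients of $F$ be polynomials in a set of parameters. If the generic member, taken over the algebraic closure of the field of rational functions, has exponential growth, then so does every member.

{\rm(c)} If $\ell_j=O(j^3)$ and $H(t)\geq c(1-t)^{-3}$ near $t=1$ with $c>0$, then the growth is cubic.
\end{lemma}

\begin{proof}
The sequence $\dim\m^j/\m^{j+1}$ is submultiplicative, so its $j$-th roots converge. This gives (a). Each $\dim A/\m^j$ is the corank of a finite matrix depending polynomially on the parameters, which gives (b). For (c), put $t=1-K/j$ with a large constant $K$. By the upper bound, the terms with $i>j$ contribute less than half of $\sum\ell_it^i=tH(t)/(1-t)$. The other terms contribute at most $\ell_j/(1-t)$. Hence $\ell_j\geq tH(t)/2$.
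\end{proof}

\subsection{Ranks of nilpotent operators}

The {\it layers} of a nilpotent operator $u$ on $M$ are the numbers $\lambda_i=\dim u^{i-1}M/u^iM$. By the Jordan form, $\{\xi:u\xi=c\xi u\}$ has dimension $\sum\lambda_i^2$ for each $c\neq0$. If $u^3=0$, the map $\xi\mapsto u^2\xi+u\xi u+\xi u^2$ has rank $\max(i+j-3,0)$ on a pair of blocks of sizes $i,j$. Its total rank is therefore $\lambda_2^2+2\lambda_1\lambda_3$.

\begin{lemma}\label{rank}
Let $u,v$ be commuting operators of degree $w$ on a graded space $N$ with finite dimensional components, and let $u^p=v^p=0$. Put $\Delta_c=\sum_{i<p}u^i(cv)^{p-1-i}$. Then for each $l$ and generic $c\in\K$,
$$
\textstyle\sum_{j<p}\rk(\Delta_1|N_{l-jw})\leq\sum_{j<p}\rk(\Delta_c|N_{l-jw})\leq\dim N_l.
$$
If $w=0$ and the second inequality is an equality, then $\ker\Delta_c={\rm im}\,(u-cv)$ on $N_l$.
\end{lemma}

\begin{proof}
The first inequality is semicontinuity of rank. Write $0=u^p-c^pv^p=l_1\cdots l_p$ with $l_i=u-c_iv$ and $c_1=c$. All $c_i$ are generic. Consider the chain $N_l\supseteq l_1N_{l-w}\supseteq l_1l_2N_{l-2w}\supseteq\dots\supseteq0$. For $0\leq j<p$, multiplication by $l_{j+2}\cdots l_p$ maps its $j$-th quotient onto $\Delta_{c_{j+1}}N_{l-jw}$. In the case of equality all these maps are bijective, and $j=0$ gives the last claim.
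\end{proof}

\subsection{Some canonical forms}

\begin{lemma}\label{forms}
In characteristic zero, every $f=f_3+f_4+\dots$ in $x,y$ with $f_3\neq0$ can be brought to one of the forms in Theorem~$\ref{main3}$.
\end{lemma}

\begin{proof}
Outside (L1) we may assume $f_3=\frac13x^3$. For homogeneous $u$ of degree $\geq2$, the substitution $x\to x-u$ subtracts $x^2u$ from $f$ and otherwise affects only higher degrees. So we can prescribe, degree by degree, all terms containing $x^2$ cyclically. Modulo these terms,
$$
(y+sx)^4\equiv y^4+4sxy^3+2s^2xyxy,\qquad(y+sx)^5\equiv y^5+5sxy^4+5s^2xyxy^2,
$$
and the displayed monomials form bases in degrees $4$ and $5$. In either degree these powers, together with the last monomial, fill a smooth conic in the projective plane. A point off the conic is a combination of two distinct powers. Hence we obtain (L2) if $f_4$ is off the conic, and (C1) or (E1) if $f_4\equiv0$. If $f_4$ is a non-zero multiple of $xyxy$, we obtain $f_{\rm II}$. Otherwise we can make $f_4=\frac14y^4$. Then the substitutions $y\to y-u$ also remove the higher terms containing $y^3$, which leaves $f_{\rm I}$. The conditions in the table exhaust all values of the parameters.
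\end{proof}

\section{General results on potential algebras}

Given elements $\dot x_1,\dots,\dot x_n$ of a bimodule, we write $\dot g$ for the value on $g$ of the derivation $x_i\mapsto\dot x_i$ of the free algebra. The {\it Hessian} is the map $\HH(\dot x_1,\dots,\dot x_n)=(\dot r_1,\dots,\dot r_n)$. For an $A$-bimodule, it vanishes on the {\it inner} tuples $\dot x_i=[x_i,\xi]$. By (\ref{syz}), its image is killed by $\pi(\xi_1,\dots,\xi_n)=\sum[x_i,\xi_i]$.

\subsection{Lower estimate for the Hilbert series}

Fix integers $0\leq d\leq e$ such that all monomials of $F$ have weight $\geq d$, and put
$$
\textstyle Q_0(t)=1-\sum_it^{w_i}+\sum_it^{e-w_i}-t^e.
$$
For $T\geq1$, consider the left module $X=A/A^T$ and the bimodule $N=\Hom_\K(X,A)$. Let $N^l$ consist of the maps raising the filtration by at least $l$. Then $n_l=\dim N/N^l$ equals $\sum_{i<T}g_i\ell_{i+l}$. Let $\rho_m(T)$ be the rank of
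$$
\textstyle\HH:\bigoplus_iN^{m-e+w_i}/N^{m-d+w_i}\longrightarrow\bigoplus_iN/N^{m-w_i}.
$$

\begin{lemma}\label{euler}
If $0<t<1$ and $H(t)<\infty$, then
$$
\sum_m\rho_m(T)t^m\geq\frac t{1-t}\Bigl(H_T(t^{-1})\bigl(1-Q_0(t)H(t)\bigr)-t^eH(t)\Bigr).
$$
\end{lemma}

\begin{proof}
We claim that the complex
$$
\textstyle\bigoplus_iN/N^{m-d+w_i}\stackrel\HH\longrightarrow\bigoplus_iN/N^{m-w_i}\stackrel\pi\longrightarrow N/N^m
$$
is exact in the middle and that the cokernel of $\pi$ has dimension $c_m=\sum_{-m<i<T}g_i$. The module $X$ has a composition series refining its filtration. By the long exact homology sequence, it suffices to treat $X=\K$, where $N=A$ up to a shift. For $m\leq0$ there is nothing to prove, while for $m>0$ the cokernel is $\K$. Suppose $\sum x_iu_i\in A^m$. Lifting to series, we have $\sum x_iu_i=\sum r_jv_j+\sum x_iu_i'$, where $u_i'$ represents an element of $A^{m-w_i}$. Applying $\delta_i$ gives $u_i=\sum_j(\delta_ir_j)v_j+u_i'$. By cyclic invariance, the sum is the $i$-th entry of $\HH(v)$. This proves the claim.

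Next, if $[x_i,\xi]\in N^{l+w_i}$ for all $i$ and $\xi(1)\in A^l$, then induction on the length of monomials gives $\xi\in N^l$. Thus the inner tuples span a space of dimension at least $n_{m-e}-\ell_{m-e}$ in $\bigoplus N/N^{m-e+w_i}$. Estimating the rank of $\HH$ in the above complex, we get
$$
\textstyle\sum_in_{m-w_i}-n_m+c_m\leq\rho_m(T)+\sum_in_{m-e+w_i}-n_{m-e}+\ell_{m-e}.
$$
Multiply by $t^m$ and sum. The generating functions of $\ell_m$, $c_m$ and $n_m$ are $\frac t{1-t}$ times $H(t)$, $H_T(t^{-1})$ and $H(t)H_T(t^{-1})$ respectively.
\end{proof}

\begin{proposition}\label{gs}
Let $F=\sum_{i\in I}x_i^{p_i+1}+(\text{terms of weight}\geq e)$, where $e>0$, $(p_i+1)w_i<e$ and $I$ may be empty. Put
$$
Q(t)=Q_0(t)+\sum_{i\in I}\frac{t^{p_iw_i}-t^{e-w_i}}{\sum_{j<p_i}t^{jw_i}},\qquad
\tau=2\sum_iw_i-(n-1)e+\sum_{i\in I}\frac{e-(p_i+1)w_i}{p_i}.
$$
If $\tau<0$, then $A$ has exponential growth. If $\tau=0$ and the growth is not exponential, then $H(t)Q(t)\geq1$ for $0<t<1$.
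\end{proposition}

\begin{proof}
Assume that the growth is not exponential. The terms of weight $\geq e$ do not contribute to $\rho_m(T)$. So the map in question is diagonal, and its entry for $i\in I$ is $\xi\mapsto\sum_jx_i^j\xi x_i^{p_i-1-j}$. Put $s=e-(p_i+1)w_i$. Since $x_i^{p_i}\in A^{e-w_i}$, Lemma~\ref{rank} applies to left and right multiplication by $x_i$ on $\bigoplus_lN^l/N^{l+s}$. This space has the Hilbert series $(t^{-s}-1)\sum n_lt^l$, and the relevant degree is $l=m-e+w_i$. Therefore $\sum\rho_m(T)t^m\leq(Q-Q_0)\sum n_lt^l$. Lemma~\ref{euler} now gives
$$
H(t)Q(t)\geq1-t^eH(t)/H_T(t^{-1}).
$$
Letting $T\to\infty$, we get $HQ\geq1-t^e$ always, and $HQ\geq1$ if $\dim A=\infty$. Finally, $Q(t)/(1-t)\to\tau$ as $t\to1$. So the first inequality forces $\tau\geq0$, and $\tau>0$ if $\dim A<\infty$.
\end{proof}

\subsection{Finite dimensional models}

For the rest of this section, {\it $F$ is as in Proposition~$\ref{gs}$ with $\tau=0$, and the growth is not exponential}. Then $(1-t)H(t)\to\infty$ as $t\to1$. We approximate $A$ by finite dimensional modules in the manner of F\o lner sets; compare \cite{El}.

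Let $h$ be a central variable and let $\HH_h$ be the Hessian of $h^{-d}F(h^{w_1}x_1,\dots,h^{w_n}x_n)$. The {\it rescaled relations} are the series $r_i(h^{w_1}x_1,\dots,h^{w_n}x_n)$, each divided by the largest possible power of $h$. At $h=0$ they become the relations of $B$.

\begin{proposition}\label{model}
There is a sequence of free $\K[h]$-modules $V$ of finite ranks $D$, with jointly nilpotent operators $x_i$ satisfying the rescaled relations, such that$:$
\begin{itemize}\itemsep=-2pt
\item[\rm(1)] the $B$-module $M=V/hV$ has $o(D)$ generators$;$
\item[\rm(2)] for each $\Lambda\geq1$, the $\K$-rank of $\HH_h$ on $(\End_{\K[h]}V)^n/h^\Lambda$ is at least
$$
\textstyle\bigl((n-1)(d+\Lambda)-2\sum w_i-o(1)\bigr)D^2.
$$
\end{itemize}
\end{proposition}

\begin{proof}
Choose a topological basis of $A$ adapted to the filtration, and let $|\alpha|$ be the level of a basis vector $\alpha$. For the $j$-th member of the sequence, take a rational $t<1$ so close to $1$ that $t^{j^2}>1-1/j$ and the levels $\leq j$ contribute at most $H(t)/j$ to $H(t)$. Cut the set of levels into intervals, at $0$ and at the members of a residue class modulo $j^2$. Call a level {\it boundary} if it is within distance $j$ of a cut. By averaging, we can choose the class so that boundary levels contribute $O(H(t)/j)$ to $H(t)$.

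The interval starting at $s$ defines a subquotient of the left module $A$. Multiply the $(\beta,\alpha)$ entry of the matrix of $x_i$ on it by $h^{|\beta|-|\alpha|-w_i}$. This amounts to conjugating $h^{-w_i}x_i$ by a diagonal matrix, so the resulting module $V_s$ satisfies the rescaled relations. Keep finitely many intervals carrying all but $H(t)/j$ of $H(t)$. Let $V$ be the sum of $Kt^s$ copies of each $V_s$, where $K$ clears the denominators. Then $D=(1+o(1))KH(t)$. Since $V_s/hV_s$ is generated in its first $\max w_i$ levels, (1) holds.

Now apply Lemma~\ref{euler} with $d+\Lambda$ in the role of $e$. The number $\rho_m(T)$ is the rank of $\HH$ on the span of certain matrix units. These are the $E_{\beta\alpha}$, placed in the $i$-th entry, for which $|\alpha|<T$ and $c=|\beta|-|\alpha|-(m-d-\Lambda+w_i)$ lies in $[0,\Lambda)$. Identify such a unit with $h^cE_{\beta\alpha}$. The map moves both levels by less than $d+\Lambda$. If neither level is boundary, it therefore acts as $\HH_h$ does on $\Hom(V_s,V_{s'})^n/h^\Lambda$, where the intervals starting at $s$ and $s'$ contain $|\alpha|$ and $|\beta|$. On this space $\HH_h$ is the direct sum of its parts with fixed $m$, and $m=s'-s+O(j^2)$.

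Multiply the inequality of Lemma~\ref{euler} by $(1-t^2)t^{2T}$ and sum over $T\geq1$. A pair $(s,s')$ occurs only for $T>s$, so it receives weight at most $(1+o(1))t^{s+s'}$. The boundary and discarded levels contribute $o(H^2)$. Hence the left side is at most $K^{-2}\rk\HH_h+o(H^2)$. Since $(1-t^2)\sum_Tt^{2T}H_T(t^{-1})=t^2H(t)$, the right side is at least
$$
-\frac{t^3Q_0(t)}{1-t}H^2-\frac H{1-t}=(Q_0'(1)-o(1))H^2.
$$
As $Q_0'(1)=(n-1)(d+\Lambda)-2\sum w_i$, this is (2).
\end{proof}

\noindent{\bf Convention.} In arguments about $M$ and $V$, we divide dimensions of spaces of vectors by $D$ and dimensions of spaces of operators by $D^2$, and pass to the limit along a fixed non-principal ultrafilter. Thus $\dim M=\dim\End M=1$. Equalities of subspaces and of operators are understood up to dimension or rank zero. This is harmless: each argument involves boundedly many linear algebra operations, and multiplication by an operator of rank $o(D)$ has rank $o(D^2)$ on $\End M$.

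\smallskip
By (1), $M=\sum x_iM$, and the module maps from $M$ to any quotient of $M$ form a space of dimension $0$. Consequently the inner tuples form a space of dimension $1$. Also, for $S=\bigcap\ker x_i$,
\begin{equation}\label{soc}
\text{an inner tuple with entries in $\Hom(M,S)$ has the form $\dot x_i=\xi x_i$ with $\xi\in\Hom(M,S)$.}
\end{equation}

\subsection{Rigidity of the models}

A tuple in $(\End M)^n$ is {\it tangent} if the corresponding derivation kills the relations of $B$.

\begin{lemma}\label{rigid1}
If all $w_i>0$, $(n-1)d=2\sum w_i$ and the relations of $B$ are the derivatives of the weight $d$ part of $F$, then the tangent tuples form a space of dimension $1$.
\end{lemma}

\begin{proof}
Take $\Lambda=1$ in Proposition~\ref{model}.
\end{proof}

\begin{lemma}\label{rigid2}
Let ${\rm char}\,\K=0$, $n=2$, $(w_1,w_2)=(0,1)$, $(p,e)\in\{(3,3),(2,4)\}$ and
$$
f=\tfrac1{p+1}x_1^{p+1}+\Phi+(\text{terms of weight}>e),
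$$
where $\Phi\neq0$ has weight $e$. Put $E=\partial_{x_1}\Phi$ and $\Delta\xi=\sum_ix_1^i\xi x_1^{p-1-i}$.

{\rm(a)} Every tangent tuple with $\dot x_1\in[x_1,\End M]$ is inner.

{\rm(b)} If $E\in\Delta(\End M)$, then all Jordan blocks of $x_1$ on $M$ have size $p$.
\end{lemma}

\begin{proof}
Here $d=0$, and $B$ has the relations $x_1^p$ and $\rho=\partial_{x_2}\Phi$. Modulo $h^{e+1}$ we have
$$
x_1^p=-h^eE,\qquad\HH_h(\dot x_1,\dot x_2)=(\Delta\dot x_1+h^e\dot E,\ h^e\dot\rho).
$$
Suppose a map of free $\K[h]$-modules has $\K$-rank $R(i)$ modulo $h^i$. By the Smith form, $R(i)-R(i-1)$ is non-decreasing in $i$. It equals the codimension of the reduction modulo $h$ of the kernel modulo $h^i$. It also equals the dimension of the space of those $\xi$ modulo $h$ for which $h^{i-1}\xi$ lies in the image modulo $h^i$.

Let $R$ be the rank function of $\HH_h$. Let $R_c$ be that of the operator $\Delta_c$ of Lemma~\ref{rank} for left and right multiplication by $x_1$, with $c$ generic. Then
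$$
e-2\leq R(e)=R_1(e)\leq R_c(e)\leq e/p=e-2.
$$
By the equality case of Lemma~\ref{rank}, the kernel of $\Delta_c$ modulo $h^e$ consists of the operators $x_1\xi-c\xi x_1$. Denoting the centralizer of $x_1$ in $\End M$ by $\cal C$, we obtain
$$
R_1(e)-R_1(e-1)\geq R_c(e)-R_c(e-1)=\dim{\cal C}.
$$
On the other hand, the image of $\Delta$ commutes with $x_1$ modulo $h^e$. Hence $h^{e-1}\xi$ lies in this image for every $\xi\in\cal C$.

(a) We may assume $\dot x_1=0$. Differentiating $[x_1,E]+[x_2,\rho]=0$ gives $\dot E\in\cal C$. Choose $\xi$ with $\Delta\xi=-h^{e-1}\dot E$ modulo $h^e$. Then $(h\xi,\dot x_2)$ lies in the kernel of $\HH_h$ modulo $h^{e+1}$. Since $R(e+1)\geq e-1=R(e)+1$, the reduction of this kernel modulo $h$ has dimension at most $1$. It contains the inner tuples and so consists of them.

(b) Changing $x_1$ by a multiple of $h^e$, we can make $x_1^p=0$ modulo $h^{e+1}$. This does not affect $R_1(i)$ for $i\leq e$, while now $R_1(e+1)\leq(e+1)/p$. Thus $\dim{\cal C}\leq R_1(e+1)-R_1(e)\leq1/p$. But $\dim\cal C$ is the sum of the squares of $p$ layers adding up to $1$. So the layers are equal.
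\end{proof}

The next lemma will dispose of the few modules which really are rigid.

\begin{lemma}\label{lift}
Suppose that a set $\Sigma$ of polynomials vanishes on $M$ and that a polynomial $Z$ is invertible on $M$. Suppose also that $\Sigma$ vanishes in $B'=B[Z^{-1}]/(\Sigma)^2$ and that $B'$ is a quotient of $\Mat_m(\K[Z^{\pm1}])$. Then for every $\Lambda$ the rescaled relations have a solution in $\Mat_m(C)$, where $C$ is a commutative $\K[h]$-algebra with $h^\Lambda=0\neq h^{\Lambda-1}$. Modulo $h$ this solution is the image of the generators of $B'$.
\end{lemma}

\begin{proof}
Let $\cal R$ be the ring of sequences of endomorphisms of $V/h^\Lambda V$ modulo those of rank zero. In it $Z$ is invertible and $h^{\Lambda-1}\neq0$. Let $\cal A$ be the subalgebra generated by the $x_i$, $h$ and $Z^{-1}$. The ideal $J$ of $\cal A$ generated by $\Sigma$ lies in $h\cal R$, so it is nilpotent. By assumption $J\subseteq h{\cal A}+J^2$, whence $J\subseteq h\cal A$. Thus ${\cal A}/h\cal A$ is a quotient of $B'$. Matrix units lift modulo a nilpotent ideal, so ${\cal A}=\Mat_m(C)$. The algebra $C$ is generated by $h$, a lift of $Z$ and the inverse of this lift. Hence it is commutative.
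\end{proof}

\section{Potentials with $(n,k)\neq(2,3)$}

\begin{lemma}\label{cusp}
Give $x,y,z$ positive rational weights with sum $d$. If $F=xyz\cy+(\text{terms of weight}>d)$, then the growth is exponential.
\end{lemma}

\begin{proof}
Scale the weights to integers. By Lemma~\ref{basic}(b), we may take all higher terms generic. Suppose that the growth is not exponential. For $e=d$ and $I=\varnothing$ we have $\tau=0$, so there is a model $M$ on which $xy=yz=zx=0$.

Consider the map $(\dot x,\dot y,\dot z)\mapsto(\dot xy,\dot yz,\dot zx)$ on tangent tuples. The tuple $(x\xi,-\xi y,0)$ is tangent and goes to $(x\xi y,0,0)$. Such images form a space of dimension $\rk x\rk y$. The tuples $(\xi,0,0)$ with $\xi y=z\xi=0$ are tangent, lie in the kernel, and form a space of dimension $(1-\rk y)(1-\rk z)$. The same holds after cyclic permutations. Let $u_1\leq u_2\leq u_3$ be the numbers $1-2\rk x$, $1-2\rk y$, $1-2\rk z$ in increasing order. Lemma~\ref{rigid1} gives
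$$
\tfrac32+\tfrac12\bigl(u_1u_2+u_3(u_1+u_2)\bigr)\leq1.
$$
The relations imply $u_1+u_2\geq0$. Hence $u_1=-1$ and $u_2=u_3=1$. Up to a cyclic permutation, $x=y=0$ and $z$ is invertible on $M$.

Lemma~\ref{lift} applies with $\Sigma=\{x,y\}$, $Z=z$ and $m=1$. For large $j$, the potential $xyz\cy+x^j+y^j+z^j$ belongs to our family and its algebra has finite dimensional abelianization. By semicontinuity, so does $\widehat A_F$. Thus some $z^l$ lies in the ideal generated by the $r_i$ in $\K[[x,y,z]]$. It follows that $h^{lw_z}z^l=0$ in $C$, which is false for $\Lambda>lw_z$.
\end{proof}

\subsection{Proof of Theorem~\ref{main1}}

Apply Proposition~\ref{gs} with all weights $1$, $I=\varnothing$ and $e=k$. Then $\tau=2n-(n-1)k$ is negative except for $(n,k)=(3,3)$ and $(2,4)$, where it is zero. Consider these two cases. If $F_k$ is exact, then $H\leq1/Q$ coefficientwise, because $\gr A$ is a quotient of $A_{F_k}$. Since $HQ\geq1$ on $(0,1)$, the two algebras coincide.

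Let $F_k$ be non-exact. By \cite[Lemmas~4.3 and~5.2, Theorems~1.6 and~1.8]{IS}, a linear substitution puts $F_k$ into one of the following lists:
\begin{itemize}\itemsep=-2pt
\item[(i)] $0$, \ $z^3$, \ ${yz^2}\cy$, \ $y^3+z^3$, \ $x^3+y^3+z^3$, \ ${xz^2}\cy+y^3$, \ ${xz^2}\cy+y^2z\cy$;
\item[(ii)] $0$, \ $x^4$, \ $x^3y\cy$, \ $x^4+y^4$;
\item[(iii)] $xyz\cy+g$ with $g\in\{0,z^3,(y+z)^3\}$;
\item[(iv)] $\frac12xyxy\cy+g$ with $g\in\{0,x^4\}$.
\end{itemize}
For $x^3+y^3+z^3+O(4)$ and $x^4+y^4+O(5)$, take $e=k+1$ and let $I$ contain all generators. Then $\tau=-\frac12$ and $\tau=-\frac13$ respectively, so the growth is exponential. Every form in (i) and (ii) is a specialization of a form equivalent to one of these two sums of powers. Indeed, ${xz^2}\cy$, ${xz^2}\cy+y^2z\cy$ and $x^3y\cy$ are the values at $s=0$ of
$$
\frac{(z+sx)^3-z^3}s,\qquad\frac{(z+sy+s^2x)^3+(z-sy+s^2x)^3-2z^3}{2s^2},\qquad\frac{(x+sy)^4-x^4}s,
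$$
and missing powers can be added with the coefficient $s$. Lemma~\ref{basic}(b) now covers (i) and (ii).

In case (iii), apply Lemma~\ref{cusp} with the weights $(1-2\epsilon,1+\epsilon,1+\epsilon)$ for a small rational $\epsilon>0$. In case (iv), note that
\begin{equation}\label{stab}
F-\tfrac12xyxy\cy+xyz\cy-z^2
\end{equation}
defines the same algebra as $F$, the new relation being $z=xy$. Apply Lemma~\ref{cusp} to it with the weights $(1+\epsilon,1-2\epsilon,2+\epsilon)$.\qed

\section{Potentials with $(n,k)=(2,3)$: polynomial growth}

From now on the characteristic is zero.

\begin{lemma}\label{lin}
The growth is at most linear for {\rm(L1--L4)} and at most cubic for {\rm(C1)}.
\end{lemma}

\begin{proof}
For (L1), the algebra defined by $f_3$ has the Hilbert series $\frac{1+t}{1-t}$ \cite[Proposition~3.8]{IS}.

Let $\Pi_{q,r}=\K\langle x,y\rangle/(x^2,y^q,(x+y)^r)$. This is the corner, at the branch vertex, of the preprojective algebra of a star \cite{Me}. For $(q,r)=(3,3),(3,4),(3,5)$ the star is a Dynkin diagram and $\Pi_{q,r}$ is finite dimensional. For $(4,4)$ it is $\widetilde E_7$. Then $\Pi_{4,4}$ is a corner of the skew group algebra of a finite group over $\K[u,v]$ \cite{CBH}, so it has at most quadratic growth. An extension by a homogeneous central element of positive degree raises the degree of growth by at most one; compare \cite{ER}.

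We show that $\gr A$, with both weights $1$, is such an extension of a quotient of $\Pi_{q,r}$. For (L2) and (C1), it satisfies $x^2=0$ and $\lambda y^r+\mu(x+y)^r=0$ with $r=3$ and $r=4$ respectively. So $y^r$ is central, and we use $\Pi_{r,r}$. For (L3), it satisfies $x^2=y^3=[x,\partial_xG]=0$, where $G$ is $\eta ab$ if $\eta\neq0$ and $\frac\alpha3a^3+\frac\beta2b^2$ otherwise. Modulo the first two relations, the third is unchanged if we add to $G$ cyclic words containing $x^2$ or $y^3$. Modulo such words, $(x+y)^5\equiv5ab$ and $(x+y)^6\equiv2a^3+3b^2$. After a scaling, $(x+y)^r$ is therefore central with $r=4$ or $5$, and we use $\Pi_{3,r}$.

For (L4) take the weights $(2,1)$. The relations of $B$ are $y^4=0$ and $x^2=-yxy$. The element $c=x^3$ is central, and $c^jy^{i+1}=0$ implies $c^{j+1}y^i=0$. Hence $c^4=0$. Replacing $yxy$ by $-x^2$, we see that $B/(c)$ is spanned by the words avoiding $yxy$, $x^3$, $y^4$, $y^3x^2$ and $x^2y^2x^2$. Apart from a bounded prefix and suffix, such a word is a power of $x^2y$. So the components of $B$ have bounded dimensions.
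\end{proof}

The next three proofs follow the pattern of line and point modules, as in \cite{ATV}. Regular algebras with generators of weights $1$ and $2$ were classified by Stephenson \cite{St}, but we argue directly. We use the following observation. Let $L$ be a cyclic graded right $B$-module and let $m\in L_j$, $j>0$, satisfy the defining relations of the generator. Then
\begin{equation}\label{rec}
\dim L_i\leq\dim L_{i-j}+\dim(L/mB)_i.
\end{equation}

\begin{lemma}\label{c2}
For {\rm(C2)} with the weights $(2,1)$, we have $\dim B_i=O(i^2)$.
\end{lemma}

\begin{proof}
The relations of $B$ are
$$
\rho=x^2+yxy+\lambda y^4,\qquad\sigma=xyx+\lambda(xy^3+yxy^2+y^2xy+y^3x)+\mu y^5.
$$
The excluded parameters are the solutions of $\lambda^2+\lambda=\mu-2\lambda^2=0$. In $L=B/yB$ we have $x^2=0$ and $xyx=-\lambda xy^3$. Thus $\dim L_i\leq1$ for $i\leq5$ and $\dim L_6\leq2$. The space $L_7$ is spanned by $xy^2xy$, $xy^3x$ and $xy^5$. The elements $xy\rho$ and $x\sigma$ give relations between these with the independent rows of coefficients $(1,-\lambda,\lambda)$ and $(\lambda,\lambda,\mu-\lambda^2)$. So $\dim L_7\leq1$. Hence there is $m\in L_6$ with $my=0$ such that $P=L/mB$ has $\dim P_i\leq1$ for $i\leq6$. By (\ref{rec}) and $\dim B_i\leq\dim B_{i-1}+\dim L_i$, it suffices to prove this bound for all $i$.

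Suppose it first fails in degree $l\geq7$. For $i\leq4$, let $e_i$ span $P_{l-5+i}$. Write $e_iy=y_ie_{i+1}$ and $e_ix=x_ie_{i+2}$ in degrees below $l$, a scalar being zero if either space is zero. The vectors $e_3x$ and $e_4y$ are independent. Their coefficients in $e_1\rho$ and $e_0\sigma$ must vanish:
\begin{gather*}
x_1=0,\qquad y_1(x_2+\lambda y_2y_3)=0,\qquad y_2(x_0+\lambda y_0y_1)=0,\\
\lambda(x_0y_2y_3+y_0y_1x_2)+\mu y_0y_1y_2y_3=0.
\end{gather*}
Each non-zero $e_i$ of positive degree has $(x_{i-2},y_{i-1})\neq(0,0)$. This gives in turn $y_2\neq0$, $x_0=-\lambda y_0y_1$, $y_1\neq0$, $x_2=-\lambda y_2y_3$ and $y_3\neq0$. The last displayed equation and $e_0\rho=0$ now read $y_0(\mu-2\lambda^2)=y_0(\lambda^2+\lambda)=0$. Hence $y_0=x_0=0$ and $x_{-1}\neq0$. Then $e_{-2}\rho=e_{-3}\rho=0$ gives $y_{-2}=x_{-3}=0$. This is impossible, since $e_{-1}\neq0$ has degree $l-6>0$.
\end{proof}

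In the next two proofs $R=B_0$. If $P$ is generated in degree $0$, a non-zero functional on $P_j$ generates a left submodule $U$ of the graded dual whose components $U_i\subseteq P_{j-i}^*$ are non-zero for all $0\leq i\leq j$. Recall also that the dual of a cyclic $R$-module has socle of dimension at most one.

\begin{lemma}\label{c3}
For {\rm(C3)} with the weights $(1,0)$, we have $\dim B_i=O(i^2)$.
\end{lemma}

\begin{proof}
An automorphism of $R=\K[y]/(y^3)$ makes $\alpha=1$ and $\gamma=0$. Then $(\kappa,\varepsilon)\neq(0,0)$. The relations of $B$ are $y^3$ and
$$
\rho=x^2+G_1xy+G_2xy^2,\qquad G_1=yxy+\kappa y^2xy^2,\quad G_2=\kappa(yxy^2+y^2xy)+\varepsilon y^2xy^2.
$$
In particular, $x^2\in yB\cap By$ and $x^2y^2=0$. In $L=B/(yB+bB)$ we have $x^2=ax^2=0$. The elements $x\rho$, $x\rho y$ and $ax\rho$ give
$$
a^3+\kappa ab^2=0,\qquad a^2b=0,\qquad\kappa abab+\varepsilon ab^3=0\qquad\text{in }L.
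$$
So $m=a^2x+\kappa aba+\varepsilon ab^2$ satisfies $my=mb=0$. We claim that all components of $P=L/mB$ are cyclic $R$-modules. This suffices: apply (\ref{rec}) to $m\in L$ and to $b\in B/yB$, and use $\dim B_i\leq3\dim(B/yB)_i$.

The first four components are generated by $1$, $x$, $ax$ and $abx$. Multiplication by $x$ maps $P_{l-1}/P_{l-2}x$ onto $P_l/P_ly$. The space $P_2x$ contains $abx$ and $a^2x=-abx(\kappa y+\varepsilon y^2)$, so $P_4$ is cyclic too.

Suppose that $P_l$, $l\geq5$, is the first non-cyclic component. Then $\dim P_{l-1}/P_{l-2}x\geq2$. Thus $P_{l-1}$ is free and $P_{l-2}x$ is the line spanned by a generator. The relation $\rho$ now shows that $x^2$, $G_1x$ and $G_2x$ all kill $P_{l-3}$. Take $\psi\neq0$ in $xP_{l-1}^*$ and put $U=B\psi$, $\phi_1=a\psi$, $\phi_2=b\psi$. We have $x\psi=0$ and
$$
y\phi_1+\kappa y^2\phi_2=0,\qquad\kappa y\phi_2+\kappa y^2\phi_1+\varepsilon y^2\phi_2=0.
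$$
These give in turn $y^2\phi_1=0$, $y^2\phi_2=0$ and $y\phi_1=0$. So $U_1=xU_0+\K y\phi_2$. Since $x^2\in yB$, an equality $U_i=xU_{i-1}$ implies $U_{i+1}=0$. If $U_1\neq xU_0$, then $y\phi_2$ spans the socle of $P_{l-3}^*$ and $\phi_1=0$. In this case $0=\rho y\psi=yxy\phi_2$, so $U_2=\K xy\phi_2=xU_1$. Either way $U_3=0$, contradicting $l-2\geq3$.
\end{proof}

\begin{lemma}\label{c4}
For {\rm(C4)} with the weights $(0,1)$, we have $\dim B_i=O(i^2)$.
\end{lemma}

\begin{proof}
Now $R=\K[x]/(x^2)$, and the other relation of $B$ is
$$
\rho=y^3+\beta aya+\gamma a^3+\bigl(\beta yay+\gamma(a^2y+aya+ya^2)+\zeta a^3\bigr)x.
$$
In $L=B/(xB+yxB)$ we have $y^3=0$. The first four components are generated over $R$ by $1$, $y$, $y^2$ and $y^2a$, while $L_4$ is generated by $p=y^2ay$ and $q=y^2a^2$. The elements $y\rho$, $y^2x\rho x$ and $y^2\rho$ give
$$
(\beta p+\gamma q)x=0,\qquad pyx=0,\qquad(\gamma qy+\gamma pa+\zeta qa)x=0\qquad\text{in }L.
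$$
So $m=\beta p+\gamma q+(\gamma p+\zeta q)x$ satisfies $mx=myx=0$. As before, it suffices to show that all components of $P=L/mB$ are cyclic. For $P_4$ this holds because $(\beta,\gamma)\neq(0,0)$.

Put $\sigma=y^2+\beta ayx+\gamma a^2x$. Since $\rho\in\sigma y+Bx$, multiplication by $y$ maps $P_{l-1}/P_{l-3}\sigma$ onto $P_l/P_lx$. We have $y^2x\sigma=p$. Thus $P_4/P_2\sigma$ is spanned by $q$, $px$ and $qx$, subject to relations with the independent rows $(0,\beta,\gamma)$ and $(\gamma,\gamma,\zeta)$. Hence $P_5$ is cyclic.

Suppose that $P_l$, $l\geq6$, is the first non-cyclic component. Then $P_{l-1}$ is free and $P_{l-3}\sigma=0$. Let $\psi$ generate $P_{l-1}^*$ and put $\chi=x\psi$, $\omega=a\chi$, $U=B\chi$. We will show that $U_5=0$, which is a contradiction.

From $\sigma\chi=\sigma\psi=0$ we get $y^2\chi=0$ and $y^2\psi=-\gamma a\omega$. If $\omega=0$, then $U_2=0$. Otherwise $y\chi,\omega$ is a basis of $P_{l-2}^*$. Adding a multiple of $\chi$ to $\psi$, we can arrange $y\psi=c\omega$. Then $cy\omega=-\gamma a\omega$. Applying $x$ gives $ca\omega=0$, and therefore $\gamma a\omega=0$. Now $\rho\chi=\rho\psi=0$ reads
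$$
\beta ay\omega+\gamma a^2\omega=\gamma ay\omega+\zeta a^2\omega=0.
$$
Whether $\gamma\neq0$, or $\gamma=0\neq\beta\zeta$, it follows that $ay\omega=a^2\omega=0$. Thus $U_3$ is spanned by $y^2\omega$ and $ya\omega$ and is killed by $x$. So $\dim U_3\leq1$. Also $\rho\omega=0$ gives $y^3\omega=-\beta aya\omega$.

If $y^2\omega$ spans $U_3$, then $U_4=Ry^3\omega\subseteq xU_4$, so $U_4=0$. Otherwise $y^2\omega=0\neq a\omega$. Then $\gamma=0\neq\beta$, so $aya\omega=0$ and $U_4=\K y^2a\omega$. Finally $0=\rho a\omega=y^3a\omega$, whence $U_5=0$.
\end{proof}

\section{Potentials with $(n,k)=(2,3)$: exponential growth}

\begin{lemma}\label{e14}
The growth is exponential for {\rm(E1--E4)}.
\end{lemma}

\begin{proof}
With both weights $1$ and both generators in $I$, the potentials $\frac13x^3+\frac15y^5+O(6)$ and $\frac13x^3+\frac14y^4+O(8)$ have $\tau=-\frac14$ and $\tau=-\frac16$. This covers (E2). The quintics in (E1) are specializations of $\lambda(s^2y^5+5ss'xy^4+5s'^2xyxy^2)$. For generic parameters, the substitutions in Lemma~\ref{forms} turn this into $\frac15y^5$, so Lemma~\ref{basic}(b) applies. For (E3), apply Lemma~\ref{cusp} to (\ref{stab}) with the weights $(2+\epsilon,1-2\epsilon,3+\epsilon)$.

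Suppose that the growth for (E4) is not exponential, and take the model $M$ for the weights $(2,1)$ and $d=e=6$. Let $\rho,\sigma$ be as in Lemma~\ref{c2} and consider the matrix
$$
W=\begin{pmatrix}0&x-y^2\\1&-y\end{pmatrix}
$$
over the free algebra. The first column of $W^5$ has the entries $-\sigma-\rho y$ and $\rho$, and the second column is $W$ times the first. Thus $W^5=0$ on $M\oplus M$, and a pair $(\dot x,\dot y)$ is tangent whenever $\sum W^i\dot WW^{4-i}=0$. By Lemma~\ref{rank}, this condition has codimension at most $\frac15\dim\End(M\oplus M)=\frac45$. So the tangent pairs form a space of dimension at least $\frac65$, contradicting Lemma~\ref{rigid1}.
\end{proof}

The rows (E5) and (E6) have the form required in Lemma~\ref{rigid2}, with $x_1=y$ and $x_1=x$ respectively. Assuming that the growth is not exponential, we determine their models. We repeatedly use $M=xM+yM$, and we write $S=\ker x\cap\ker y$, $r=\rk x$ and $q=\dim\ker y$. Note that $r=q+\dim(xM\cap yM)$.

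For (E5), $\Phi=\frac13x^3+\frac13(xv)^3$ with $v=cy+c'y^2$ and $c\neq0$. When working with $B$, we rename $v$ as $y$. This changes neither the Jordan type of $y$ nor the condition in Lemma~\ref{rigid2}(a). The relations become
\begin{equation}\label{B5}
y^3=0,\qquad x^2+yxyxy=0.
\end{equation}
For (E6), scaling $x$ in $B$ gives the relations
\begin{equation}\label{B6}
x^2=0,\qquad y^3+yK+Ky=0,\qquad\text{where }K=xy^2x.
\end{equation}

\begin{lemma}\label{e5}
On the model for {\rm(E5)} we have $x^2=xyx=0$.
\end{lemma}

\begin{proof}
The element $x^3=-(xy)^3=-(yx)^3$ is central and $y^2x^2=0$. On the module $M'=x^3M$ we thus have $y^2=0$, and hence $x^2y=x^4=0$. Since $M'=xM'+yM'$, we get $x^2M'=x^3M'=x^4M'=0$. Then $yxyxy$ vanishes on $M'$, so all words of length $6$ do, and $M'=0$. Therefore $x^3=(xy)^3=(yx)^3=0$ on $M$. It follows that $E$ acts as a multiple of $xyxyx$ and that $yE=Ey=0$.

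Put $k=\rk x^2$, and let $z$ be the operator $yx$ on $yM$. Then $z^3=0$ and $\rk z^2=k$. Let $n_x,n_y,n_z$ count the Jordan blocks of size one of $x,y,z$, and let $j$ count the blocks of size two of $y$. We have
\begin{gather*}
n_x=1+k-2r,\qquad n_z=1-q+k-2\rk z,\qquad j=3q-1-2n_y,\\
q\geq\tfrac13,\qquad3k\leq1-q,\qquad r\geq q+k,
\end{gather*}
the last because $x^2M\subseteq xM\cap yM$.

\smallskip{\bf Step 1:} $r-\rk z\leq k+n_y$.

Suppose $S=0$. Put $s=\dim(xM\cap\ker y)$ and $s'=\dim M/(\ker x+yM)$. Then $\rk z=\rk yxy\geq r-s-s'$. The space $xM/(xM\cap\ker x)$ has dimension $k$. It contains a copy of $xM\cap\ker y$ and maps onto $M/(\ker x+yM)$. The composite map has rank at most $\dim\ker y/(\ker y\cap yM)=n_y$. Hence $s+s'\leq k+n_y$.

Suppose $S\neq0$. The pairs with $\dot y=0$ and $\dot x\in\Hom(M/xM,S)$ are tangent, so they are inner. By (\ref{soc}), $1-r\leq q$. Then $1\leq q+r\leq2r-k\leq1$, so
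\begin{equation}\label{S5}
r=q+k=1-q.
\end{equation}
Since $yM=yxyM+y^2M$, we get $\rk z\geq\dim yM/y^2M=q-n_y$, as required.

\smallskip{\bf Step 2:} counting tangent pairs.

Let $U=yxyxy$. Take $\dot x$ with $x\dot x+\dot xx=0$ and $\dot xx^2=0$. Given the first condition, $\dot xx^2=x^2\dot x$ ranges in a space of dimension $k^2$. So there are at least $\frac12((1-k)^2+n_x^2)$ dimensions of choices. Take $\dot y=[y,\xi]$, for which there are $1-q^2-\frac12((1-q)^2+j^2)$ dimensions. At the cost of $2kq$ dimensions, require $U\xi\ker y=0$ and $\xi UM\subseteq yM$.

Since $\dot U\in U\xi-\xi U+y(\End M)y$, the operator $\dot U$ is now a map from $M/\ker y$ to $yM$. Differentiating the identity $yxU=Uxy$ gives $yx\dot U=\dot Uxy$, because $U$ is annihilated on both sides by $x$ and $\dot x$. Identifying $M/\ker y$ with $yM$, we see that $\dot U$ commutes with $z$. Hence $\dot U=0$ costs at most $k^2+\frac12((1-q-k)^2+n_z^2)$ further dimensions.

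The remaining pairs are tangent, so they are inner by Lemma~\ref{rigid2}(a). They come from operators commuting with $x^2$, which form a space of dimension $k^2+(1-k)^2$. With $G=2q+2k-1$, the resulting inequality simplifies to
\begin{equation}\label{count}
2k(q-k)+n_x^2\leq G^2+n_z^2+j^2.
\end{equation}

\smallskip{\bf Step 3:} conclusion.

Step~1 and $r\geq q+k$ say that $n_z+j\leq n_x+G\leq k$. Suppose $G>0$. Then $k>0$, and (\ref{count}) gives $k(q-k)\leq G(n_x+G)\leq Gk$, that is, $1-q\leq3k$. So equality holds throughout. We get $q=1-3k$, $n_z=0$ and $j=n_x+G=k$. Then $1-4k=G\leq k$ and $2n_y=2-10k\leq0$.

Thus $\ker y\subseteq yM$. As $yE=Ey=0$, we can write $E=y\xi y$ with $y^2\xi=\xi y^2=0$; the same applies to the original generator $y$. Lemma~\ref{rigid2}(b) gives $j=0$, a contradiction.

Hence $G\leq0$ and $n_x\geq|G|+n_z+j$. Since $q>k$, (\ref{count}) yields $k=0$. Now $yxyx$ kills $xM+yM$, so $E=0$ and $q=\frac13$ by Lemma~\ref{rigid2}(b). This rules out (\ref{S5}), so $S=0$. Finally, $xyxM\subseteq S$.
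\end{proof}

\begin{lemma}\label{e6}
On the model for {\rm(E6)} we have $y^2=0$.
\end{lemma}

\begin{proof}
The relations (\ref{B6}) imply $[y^2,K]=0$, $y^3K=Ky^3=-KyK$ and $y^5=-2Ky^3$. Thus $Ky^5=0$ and $Ky^ix=0$ for $i=2,3,4$. Hence $Ky^2M=Ky^3M=Ky^4M=Ky^5M=0$, so $Ky^2=y^2K=y^5=0$ on $M$.

\smallskip{\bf Step 1:} the action of $y$ and $K$.

Put $k=\rk K$. Since $KM=KyM$, there is a subspace $U$ mapped bijectively onto $KM$ by $Ky$. Correcting its vectors by elements of $yU$, we can arrange $KU=0$. Then
$$
M=U\oplus yU\oplus M',\qquad M'=\ker K\cap\ker Ky\supseteq y^2M.
$$
The space $M'$ is $y$-invariant and $y^3M'=0$. Moreover $KM=y^3U\subseteq xM\cap yM$. Therefore
\begin{equation}\label{range}
\tfrac13(1+k)\leq q+k\leq r\leq\tfrac12.
\end{equation}

Suppose $S\neq0$, and put $\sigma=y^2+K$. The pairs with $\dot x=0$ and $\dot y\in\Hom(M/\sigma M,S)$ are tangent, so they are inner. By (\ref{soc}), $r\leq\rk\sigma$. But $\sigma M=y^2U+y^2M'$ has dimension at most $k+\frac13(1-2k)$. Hence
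\begin{equation}\label{S6}
r=\tfrac13(1+k)\quad\text{and}\quad q=\tfrac13(1-2k)\qquad\text{if }S\neq0.
\end{equation}
In this case $\ker y^3=M'$ by dimension, so $y^4$ is injective on $U$. The same is true if $S=0$, because $y^3U\subseteq\ker x$.

Thus $P=U\oplus\dots\oplus y^4U$ is free over $\K[y]/(y^5)$ and $k\leq\frac15$. The free $\K[y]/(y^3)$-module $y^2P$ splits off from $M'$. This gives a $y$-invariant decomposition $M=P\oplus M_1$ with $KM_1=y^3M_1=0$. Let $\lambda_1,\lambda_2,\lambda_3$ be the layers of $y$ on $M_1$. Put $m=1-5k$ and $R=\lambda_2^2+2\lambda_1\lambda_3$. Since $\lambda_1\geq\lambda_2\geq\lambda_3$,
\begin{equation}\label{R}
R\leq\tfrac14(m-\lambda_3)(m+3\lambda_3)\leq\tfrac13m^2.
\end{equation}
If $S=0$, then $\lambda_3\leq k$. Indeed, $y^3M=KM\oplus yKM$, so $xy^2M=KM+xy^3M$ has dimension at most $2k$. Also $y$ embeds $y^2M\cap\ker x$ into $y^3M$. Hence $3k+\lambda_3=\rk y^2\leq4k$.

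\smallskip{\bf Step 2:} counting tangent pairs.

Take $\dot y\in\End M_1$, extended by zero on $P$, with $y^2\dot y+y\dot yy+\dot yy^2=0$. Take $\dot x=[x,\xi]$. There are $m^2-R+2r(1-r)$ dimensions of choices. At the cost of $2k(1-r)-k^2$ dimensions, require $\xi KM\subseteq xM$ and $K\xi\ker x=0$.

Since $\dot K\in K\xi-\xi K+x(\End M)x$, the operator $\dot K$ is now a map from $M/\ker x$ to $xM$. Differentiating the identity $xy^2K=Ky^2x$ gives $xy^2\dot K=\dot Ky^2x$. Identifying $M/\ker x$ with $xM$, we see that $\dot K$ commutes with the operator $xy^2$ on $xM$, which has square zero and rank $k$. Hence $\dot K=0$ costs at most $k^2+(r-k)^2$ further dimensions.

The remaining pairs are tangent, so they are inner. They come from operators $g$ with $[K,g]=0$ and $[y,g]\in\End M_1$. The blocks $P\to P$, $P\to M_1$, $M_1\to P$ and $M_1\to M_1$ of such $g$ range in spaces of dimensions at most $4k^2$, $km$, $km$ and $m^2$. Therefore
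$$
\varphi(r)\leq2k-6k^2+R,\qquad\text{where }\varphi(r)=(r-k)(2-3r+k).
$$

\smallskip{\bf Step 3:} conclusion.

Suppose $k>0$. By (\ref{R}), the right side is at most $\frac13(1-4k+7k^2)$. This is less than $\varphi(\frac{1+k}3)=\frac13(1-2k)$. So $S=0$ by (\ref{S6}). By (\ref{range}) and concavity of $\varphi$,
$$
\tfrac14-k^2=\varphi(\tfrac12)\leq2k-6k^2+R.
$$
For $\frac18\leq k\leq\frac15$ this implies $40k^2-16k+1\geq0$, which is false. For $k\leq\frac18$ we have $\lambda_3\leq k\leq m/3$. Then (\ref{R}) gives $R\leq\frac14-2k+3k^2$, and so $2k^2\leq0$.

Hence $k=0$ and $K=y^3=0$. Now $xy^2$ kills $xM+yM$. Thus $E$, a multiple of $y^2xy^2$, vanishes, and $r=\frac12$ by Lemma~\ref{rigid2}(b). This rules out (\ref{S6}), so $S=0$. Finally, $y^2M\subseteq S$.
\end{proof}

\begin{lemma}\label{e56}
The growth is exponential for {\rm(E5)} and {\rm(E6)}.
\end{lemma}

\begin{proof}
By Lemma~\ref{basic}(b), we may assume that the coefficients $c_w$ of all cyclic words $w$ in $a,b$ of weight $>e$ are independent indeterminates, adjoined to the ground field. Suppose that the growth is not exponential. Put $m=3$, $\Sigma=\{xyx\}$ for (E5) and $m=2$, $\Sigma=\{y^2\}$ for (E6). Let $Z=\sum_{i<m}y^ixy^{m-1-i}$. We verify the hypotheses of Lemma~\ref{lift}.

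In $B/(\Sigma)$ we have $y^m=0$ and $xy^ix=0$ for $i<m-1$. There $Z$ is central. After inverting it, the elements $Z^{-1}y^ixy^{m-1-j}$ are matrix units, which exhibit the algebra as a quotient of $\Mat_m(\K[Z^{\pm1}])$. The trace of $xy^{m-1}$ is $Z$. By Lemmas~\ref{e5} and~\ref{e6}, $\Sigma$ vanishes on $M$. Since $M=\sum y^ixM$ and $xM=xy^{m-1}xM=ZxM$, the operator $Z$ is invertible on $M$.

It remains to see that $\Sigma$ vanishes in $B[Z^{-1}]/(\Sigma)^2$. For (E6), multiplying the second relation in (\ref{B6}) by $x$ on the left and $y$ on the right gives $xyKy=0$. So $ZKZ=0$, whence $K=y^3=0$ and $Zy^2Z=yKy=0$. For (E5), put $\omega=xyx$, so that $x^2=-y\omega y$. Then $Zx^3=y\omega x^2=0$, so $x^3=0$. Hence $Z\omega=xy^2\omega$ and $\omega Z=\omega y^2x$. As $Zx\equiv xy^2x\equiv xZ$ modulo $(\omega)$,
$$
Z^2\omega Z^2=xy^2xy\,(y\omega y)\,yxy^2x=-xy^2\omega^2y^2x=0.
$$

Return to the original generators. Take the polynomial ring in the entries of two $m\times m$ matrices $x,y$, invert $\tr xy^{m-1}$, form power series in $h$ and impose the rescaled relations. The resulting ring maps to each algebra $C$ of Lemma~\ref{lift}, so $h$ is not nilpotent in it. Inverting $h$ gives a non-zero affinoid algebra over $\K((h))$, which has a point over a finite extension. Thus the rescaled relations have a solution over $\K[[s]]$ with $0\neq h\in s\K[[s]]$ and $\tr xy^{m-1}\neq0$.

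The matrices $X=h^{w_x}x$ and $Y=h^{w_y}y$ satisfy $\partial_xf=\partial_yf=0$ and are jointly nilpotent at $s=0$. The series $\tr f(X,Y)$ has zero constant term and, by the chain rule, zero derivative in $s$. So it vanishes. Extend $\partial/\partial c_w$ to a derivation of $\K$ and apply it to this identity coefficientwise. The chain rule now gives $\tr w(X,Y)=0$. In particular, all high powers of $XY^{m-1}$ have trace zero. So this matrix is nilpotent, although its trace is non-zero.
\end{proof}

\subsection{Proof of Theorems~\ref{main2} and~\ref{main3}}

Lemma~\ref{forms} gives the normal forms and Lemma~\ref{lin} covers (L1--L4). Lemmas~\ref{e14} and~\ref{e56} cover (E1--E6). For (C1--C4) the growth is at most cubic by Lemmas~\ref{lin}--\ref{c4}. For the lower bound, apply Proposition~\ref{gs} with the following data.
$$
\begin{array}{c|c|c|c|l}
&(w_x,w_y)&I&e&\quad Q(t)\\ \hline
{\rm C1}&(1,1)&\{x\}&5&(1-t)^2(1-t^3)\\
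{\rm C2}&(2,1)&\varnothing&6&(1-t)(1-t^2)(1-t^3)\\
{\rm C3}&(1,0)&\{y\}&3&(1-t)^3/3\\
{\rm C4}&(0,1)&\{x\}&4&(1-t)^3(1+t)/2
\end{array}
$$
By Lemma~\ref{basic}(c), the growth is cubic. This proves Theorem~\ref{main3}.

By the splitting lemma \cite[4.5]{BW}, a formal change of variables turns any potential into a sum of squares of some variables and a potential in the other variables starting in degree $\geq3$. The latter defines the same algebra. If at most one variable remains, the growth is at most linear. Otherwise Theorem~\ref{main1} or Theorem~\ref{main3} applies. Finally, if $A$ is infinite dimensional, then $\dim A/\m^j\geq j$. So an algebra of at most linear growth is finite dimensional or has linear growth. This proves Theorem~\ref{main2}.\qed

\section{Concluding remarks}

\begin{remark}
Theorems~\ref{main1} and~\ref{main3} identify the potentials with cubic growth, but do not classify their algebras up to isomorphism. The case $(n,k)=(2,3)$ in positive characteristic is not treated here. The exponential bounds pass to the uncompleted algebra $A_F$ of a polynomial potential, whereas the upper bounds concern only $\widehat A_F$.
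\end{remark}

\begin{question}
Does Theorem~$\ref{main2}$ hold for the twisted potentials of {\rm\cite{IS}}?
\end{question}

\end{document}
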